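\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{Tab}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\nil}{\mathfrak{n}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Square-zero $B$-orbits and link patterns]{Square-zero $B$-orbits and link patterns:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
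Let $\X_n$ be the variety of upper-triangular $n\times n$ matrices with
square zero. A.~Melnikov described the dimensions, the closures and the
covering relations of the Borel orbits in $\X_n$ by means of link
patterns. We give a short self-contained proof of this description. It
rests on one observation: when two adjacent points of a pattern are
exchanged, each rank that changes is a mean of two unchanged ranks,
rounded up in one pattern and down in the other.

We then deduce her theorems on the closures of orbital varieties and on
the intersections in codimension 1 of the components of a two-column
Springer fiber.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}\label{1.1}
Let $\nil$ be the space of strictly upper-triangular complex $n\times n$
matrices and put $\X_n:=\{u\in\nil\mid u^2=0\}$. The group $\bB$ of
invertible upper-triangular matrices acts on $\X_n$ by conjugation. The
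geometry of this action is described in \cite{M07} by link patterns. The
proofs there start from the dimension formula of \cite{M00} and from the
description of closures and of covers in \cite{M06}, where most of the
difficulty lies. Our aim is to prove the whole description directly. We
use only linear algebra and the basic facts that an orbit has dimension
equal to the codimension of a stabilizer and is open in its closure.

\subsection{}\label{1.2}
Let us fix the notation. Let $\bS_n^2$ be the set of involutions of
$\{1,\ldots,n\}$. We view $\sigma\in\bS_n^2$ as a {\bf link pattern}:
the points lie on a line, a cycle $(i,j)$ with $i<j$ is drawn as an
{\bf arc} above the line, and a fixed point $(p)$ as a vertical ray.
Arcs and fixed points are both called {\bf strands}. An arc $(i,j)$ and
another strand {\bf cross} if exactly one point of that strand lies
between $i$ and $j$. Two fixed points never cross. Put $\chi(\sigma)$ to
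be the number of crossing pairs of strands; in the notation of \cite{M07}
this is $c(P_\sigma)+f(P_\sigma)$.

An arc $(p,q)$ is {\bf over} $(i,j)$ if $p<i<j<q$, and an arc is
{\bf external} if no arc is over it. For an arc $e\in\sigma$ let
$\sigma-e$ be the pattern in which $e$ is replaced by two fixed points.
Let $\bS_n^2(k)$ be the set of patterns with $k$ arcs.

Let $E_{ij}$ be the matrix units. Put
$N_\sigma:=\sum_{(i,j)\in\sigma}E_{ij}$ and let $\B_\sigma\subset\X_n$
be its $\bB$ orbit. For an interval $J\subset[1,n]$, possibly empty, let
$R_\sigma(J)$ be the number of arcs with both ends in $J$. Put
$$\tau\preceq\sigma\quad\text{if}\quad R_\tau(J)\leq R_\sigma(J)
\ \text{ for all } J.$$
The {\bf cover} $\C(\sigma)$ is the set of maximal elements of
$\{\tau\mid\tau\prec\sigma\}$. Let $\N(\sigma)$ be the set of maximal
elements among those $\tau\prec\sigma$ which have fewer arcs than
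$\sigma$.

\subsection{}\label{1.3}
A {\bf move} replaces one or two strands of a pattern according to a row
of the table below, where $a<b<c<d$, and keeps all other strands. Those
other strands which are listed in the last two columns are the
{\bf obstacles} of the move.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l|p{5.2cm}}
 & move & fixed points & arcs $(p,q)$\\ \hline
M0 & $(a,b)\to(a)(b)$ & outside $[a,b]$ & $p<a$ and $b<q$\\
M1 & $(a,b)(c)\to(a,c)(b)$ & between $b$ and $c$ & $p<a$ and $b<q<c$\\
M2 & $(a)(b,c)\to(a,c)(b)$ & between $a$ and $b$ & $a<p<b$ and $c<q$\\
M3 & $(a,b)(c,d)\to(a,c)(b,d)$ & between $b$ and $c$ &
 one end between $b$ and $c$, the other outside $[a,d]$\\
M4 & $(a,d)(b,c)\to(a,c)(b,d)$ & none & $a<p<b$ and $c<q<d$
\end{tabular}
\end{center}

\noindent Thus M0 deletes an arc, and M1--M4 are all the ways to turn two
strands which do not cross into two crossing strands on the same points.
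For example, M3 and M4 are
\begin{center}
\begin{picture}(300,45)
\multiput(0,8)(20,0){4}{\circle*{3}}
\qbezier(0,8)(10,35)(20,8)\qbezier(40,8)(50,35)(60,8)
\put(75,12){\vector(1,0){30}}
\multiput(120,8)(20,0){4}{\circle*{3}}
\qbezier(120,8)(140,50)(160,8)\qbezier(140,8)(160,50)(180,8)
\put(225,12){\vector(-1,0){30}}
\multiput(240,8)(20,0){4}{\circle*{3}}
\qbezier(240,8)(270,62)(300,8)\qbezier(260,8)(270,35)(280,8)
\end{picture}
\end{center}

\begin{thm}[Melnikov]
One has $\X_n=\coprod_{\sigma\in\bS_n^2}\B_\sigma$. For
$\sigma\in\bS_n^2(k)$ the following hold.
\begin{itemize}
\item[(i)] $\dim\B_\sigma=k(n-k)-\chi(\sigma)$.
\item[(ii)] $\ov\B_\sigma=\coprod_{\tau\preceq\sigma}\B_\tau$.
\item[(iii)] For $\tau\preceq\sigma$ three conditions are equivalent:
$\tau\in\C(\sigma)$; \ $\codim_{\ov\B_\sigma}\B_\tau=1$; \ $\tau$ is
obtained from $\sigma$ by a move without obstacles.
\item[(iv)] $\N(\sigma)=\{\sigma-e\mid e\text{ is an external arc of }\sigma\}$.
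\end{itemize}
\end{thm}

This comprises Theorems 2.4, 3.1, 3.7, 3.9 and Proposition 3.3 of
\cite{M07}. The moves without obstacles are the operations of
\cite[3.4--3.6, 3.8]{M07}. (For M4 our condition is the one stated in
words in \cite[3.6]{M07} and used in the examples there.)

\subsection{}\label{1.4}
Let us compare our proof with the other approaches. M.~Boos and
M.~Reineke \cite{BR} determine the closures for all square-zero matrices,
triangular or not, and reduce minimal degenerations to changes at no more
than four points. They use an Auslander--Reiten quiver, computed by
covering theory, and two theorems of G.~Zwara on degenerations of
modules. B.~Rothbach \cite{R} and M.~Bender and N.~Perrin \cite{BP}
construct resolutions of the closures and describe the closures by rank
conditions. J.~Gandini, P.~M\"oseneder Frajria and P.~Papi \cite{GMP}
treat nilpotent orbits of height 2 through the Bruhat order of an affine
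Weyl group. All these works have a wider scope than ours.

Our proof is an induction by adjacent transpositions, in the manner
familiar from the Bruhat order. It descends to the minimal orbit of a
given rank, which is also the starting point of the resolutions in
\cite{BP}. The closest argument is that of T.~Lam \cite{L}. For the
uncrossing order on patterns without fixed points he obtains a lifting
property from an embedding into an affine Bruhat order, and uses it
inductively to show that the order is Eulerian.

Here the lifting property is read off from the definition of $\preceq$
by the rounding formula of \ref{3.2}. With it, one induction (\ref{3.3})
shows that every element of the cover comes from a move and has
codimension 1. The only geometry needed for the closures is then one
straight line in $\X_n$ for each move. No module theory, parabolic
subgroups or Coxeter groups are involved, and the induction does not
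distinguish between the types of moves.

The drawing of fixed points as rays and the view of moves as the creation
of a crossing are found in the work of A.~Knutson and P.~Zinn-Justin
\cite{KZ}. The reduction in \ref{2.1} is the usual one for a filtered
complex (cf.\ \cite{Ba}). The count in \ref{2.2} is a matrix form of the
computation of homomorphisms between indecomposable summands in \cite{BR}.

\subsection{}\label{1.5}
Theorem \ref{1.3} is proved in Sections 2 and 3. In Sections 4 and 5 we
deduce the two applications given in \cite[4.2, 5.3]{M07}: the
description of the closure of an orbital variety by tableaux, and the
meander criterion for two components of a Springer fiber to meet in
codimension 1. The further remarks of \cite{M07} on intersections of
arbitrary codimension are not discussed. An index of notation closes the
paper.

\section{The orbits and their dimensions}

\subsection{}\label{2.1}
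We begin with the classification.

\begin{prop}
One has $\X_n=\coprod_\sigma\B_\sigma$. For $u\in\B_\sigma$ and an
interval $J$, the $J\times J$ block of $u$ has rank $R_\sigma(J)$. If
$\B_\tau\subset\ov\B_\sigma$ then $\tau\preceq\sigma$.
\end{prop}
\begin{proof}
Let $V_j$ be the span of the first $j$ coordinate vectors and let
$u\in\X_n$. We need vectors $v_j\in V_j\setminus V_{j-1}$ and a pattern
such that $uv_j=v_i$ for each arc $(i,j)$, and $uv_j=0$ if $j$ is not a
right end. By induction we have them for the restriction of $u$ to
$V_{n-1}$. Take any $v_n\notin V_{n-1}$. The vector $uv_n$ lies in
$V_{n-1}\cap\ker u$, which is spanned by the $v_p$ with $p$ a left end or
a fixed point. Subtracting from $v_n$ a combination of the $v_j$ with $j$
a right end, we arrange that only fixed points occur in $uv_n$. If now
$uv_n=0$, let $n$ be a fixed point. Otherwise let $p$ be the largest
index which occurs, replace $v_p$ by $uv_n$, and add the arc $(p,n)$.

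Taking the $J\times J$ block is multiplicative on upper-triangular
matrices. So its rank is constant on $\B_\sigma$, and for $N_\sigma$ it
is $R_\sigma(J)$. These numbers determine $\sigma$, since for $i<j$
$$R_\sigma([i,j])-R_\sigma([i+1,j])-R_\sigma([i,j-1])+R_\sigma([i+1,j-1])$$
equals 1 if $(i,j)\in\sigma$ and 0 otherwise. Finally, an upper bound on
a rank is a closed condition.
\end{proof}

\subsection{}\label{2.2}
The dimension is a sum of contributions of pairs of strands.

\begin{proof}[Proof of Theorem \ref{1.3}(i)]
Let $\gb$ be the space of upper-triangular matrices. The stabilizer of
$N_\sigma$ in $\bB$ is open in the kernel of the map
$X\mapsto N_\sigma X-XN_\sigma$ on $\gb$. Hence $\dim\B_\sigma$ is the
rank of this map. Partition the rows and the columns according to the
strands of $\sigma$. Then $N_\sigma$ is block diagonal, so the map acts
on each block of $X=(x_{st})$ separately. Write $[P]$ for 1 if $P$ holds
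and for 0 otherwise.

The block with rows in an arc $(i,j)$ and columns in an arc $(p,q)$ is
sent to
$$x_{jp}(E_{ip}-E_{jq})+(x_{jq}-x_{ip})E_{iq}.$$
Since $X$ is upper-triangular, this block contributes
$[j\leq p]+[i\leq p\text{ or }j\leq q]$ to the rank. For an arc with
itself we get 1. For two arcs with $i<p$ their two blocks together give
$1+[j<p]+[q<j]$, which is 1 if the arcs cross and 2 otherwise.

The two blocks of an arc $(i,j)$ and a fixed point $p$ are sent to
$x_{jp}E_{ip}$ and $-x_{pi}E_{pj}$. They give $[j<p]+[p<i]$, which is 0
if the strands cross and 1 otherwise. Blocks between fixed points give
nothing. The total is
$$k+2\binom k2+k(n-2k)-\chi(\sigma)=k(n-k)-\chi(\sigma).$$
\end{proof}

\section{Closures and covers in terms of link patterns}

\subsection{}\label{3.1}
First we check that moves are degenerations.

\begin{lem}
Let $\tau$ be obtained from $\sigma$ by a move. Then
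$\B_\tau\subset\ov\B_\sigma$, so that $\tau\prec\sigma$. The codimension
is 1 if and only if the move has no obstacles.
\end{lem}
\begin{proof}
For M0, M1, M2, M3, M4 respectively put
$$w=E_{ab},\quad E_{ab},\quad E_{bc},\quad E_{ab}-E_{cd},\quad E_{bc}.$$
Then $(N_\tau+tw)^2=0$; the only nonzero products occur for M3, and they
are $tE_{ad}$ and $-tE_{ad}$. We claim that $N_\tau+tw\in\B_\sigma$ for
$t\ne0$. The unchanged strands form a direct summand, so it is enough to
apply Proposition \ref{2.1} to the submatrix on the two, three or four
points of the move. There a nonzero entry joining two consecutive points
forces an arc between them. This identifies the pattern for M0--M3. For
M4 it gives the arc $(b,c)$, and the arc $(a,d)$ follows since the rank
is 2. Letting $t\to0$ we get $\B_\tau\subset\ov\B_\sigma$.

We compute the codimension by Theorem \ref{1.3}(i). Let
$\sigma\in\bS_n^2(k)$. Under M0 an arc over $(a,b)$ gains two crossings,
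a fixed point between $a$ and $b$ loses one, and each remaining strand
keeps its number of crossings. The term $k(n-k)$ drops by $1+(n-2k)$, and
$n-2k$ is the number of fixed points. So the codimension is
$$1+\#\{\text{fixed points outside }[a,b]\}+2\,\#\{\text{arcs over }(a,b)\}.$$

For M1--M4 the codimension is $\chi(\tau)-\chi(\sigma)$. The two new
strands cross, which contributes 1. It remains to see that any other
strand $\gamma$ gains crossings if it is an obstacle, and keeps their
number if it is not. For a fixed point this is clear from the table. Let
$\gamma$ be an arc. For M1 and M2 put $d:=n+1$. As $\gamma$ crosses a
fixed point $(p)$ exactly when it crosses $(p,d)$, these cases become M3
and M4. Close the line into a circle, which $a,b,c,d$ cut into four
segments, and consider the three pairings of $a,b,c,d$. If the ends of
$\gamma$ lie in the same segment, it crosses no arc of any pairing. If
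they lie in adjacent segments, it crosses one arc of each. If they lie in
opposite segments, it crosses both new arcs; it crosses neither old arc
when it is an obstacle, and both when it is not.
\end{proof}

\subsection{}\label{3.2}
Now we come to the main observation. Fix $i<n$, let $s$ be the
transposition of $i$ and $i+1$, and let $A_i$ be the set of patterns
without the arc $(i,i+1)$. It is defined by $R_\sigma([i,i+1])=0$, so
that $\tau\preceq\sigma\in A_i$ implies $\tau\in A_i$.

Let $\sigma\in A_i$. The pattern $s\sigma s\in A_i$ is obtained by
exchanging the points $i$ and $i+1$. If both are fixed, put
$\sigma^+=\sigma^-:=\sigma$. Otherwise the two strands through $i$ and
$i+1$ cross in exactly one of the patterns $\sigma$, $s\sigma s$. Call
this one $\sigma^-$ and the other one $\sigma^+$. The exchange affects no
other crossing. Therefore, if $\sigma^+\neq\sigma^-$, then
$$\sigma^-\text{ is obtained from }\sigma^+\text{ by a move, and }
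\dim\B_{\sigma^-}=\dim\B_{\sigma^+}-1.\eqno{(*)}$$

\begin{lem}
For an interval $J$ consider the intervals $J':=J\cap sJ$ and
$J'':=J\cup sJ$. For $\sigma\in A_i$ one has
$$R_{\sigma^-}(J)=\left\lfloor\frac{R_\sigma(J')+R_\sigma(J'')}2\right\rfloor,
\qquad
R_{\sigma^+}(J)=\left\lceil\frac{R_\sigma(J')+R_\sigma(J'')}2\right\rceil.$$
In particular, $\tau\preceq\sigma$ implies $\tau^-\preceq\sigma^-$ and
$\tau^+\preceq\sigma^+$.
\end{lem}
\begin{proof}
The intervals $J'$ and $J''$ are stable under $s$, so each of them
contains as many arcs of $\sigma$ as of $s\sigma s$. This settles the
case $sJ=J$. Otherwise $J=J'\cup\{x\}$ and $J''=J'\cup\{x,y\}$, where
$\{x,y\}=\{i,i+1\}$. The difference $R_\sigma(J'')-R_\sigma(J')$ is the
number of arcs joining $\{x,y\}$ to $J'$. If it is 0 or 2, then in both
patterns exactly half of these arcs lie in $J$. If it is 1, consider the
pattern in which this arc starts at $y$. The arc passes over $x$, and the
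strand through $x$ has no point in $J'$, so the two strands cross. Thus
the arc is not in $J$ for $\sigma^-$, and it is in $J$ for $\sigma^+$.

The last assertion holds because both right-hand sides are nondecreasing
in $R_\sigma$.
\end{proof}

\subsection{}\label{3.3}
The lemma carries the cover of a pattern to the cover of a smaller one.

\begin{prop}
If $\tau\in\C(\sigma)$, then $\tau$ is obtained from $\sigma$ by a move
and $\dim\B_\tau=\dim\B_\sigma-1$.
\end{prop}
\begin{proof}
We use induction on $\sigma$ with respect to $\preceq$.

Suppose first that $\sigma\in A_i$ and $\sigma\ne\sigma^-$ for some $i$.
Then $\sigma=\sigma^+\succ\sigma^-$. If $\tau=\sigma^-$ we are done by
$(*)$. Otherwise $\tau\not\preceq\sigma^-$, by the maximality of $\tau$.
On the other hand $\tau^-\preceq\sigma^-$ by Lemma \ref{3.2}. Hence
$\tau=\tau^+\neq\tau^-$, and $\tau^-\ne\sigma^-$ because $\tau\ne\sigma$.

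We claim that $\tau^-\in\C(\sigma^-)$. Let
$\tau^-\preceq\rho\preceq\sigma^-$. Lemma \ref{3.2} gives
$\tau\preceq\rho^+\preceq\sigma$, so $\rho^+$ is $\tau$ or $\sigma$.
Neither of these is $\preceq\sigma^-$. Thus $\rho\neq\rho^+$, and $\rho$
is $\tau^-$ or $\sigma^-$, as claimed.

By induction $\tau^-$ is obtained from $\sigma^-$ by a move, and the
dimensions differ by 1. By $(*)$ the dimensions for $\tau$ and $\sigma$
differ by 1 too. The strands through $i$ and $i+1$ cross in $\sigma^-$,
while a move never starts from two crossing strands. So at most one of
$i,i+1$ is a point of the move, and $s$ is increasing on the points of
the move. Conjugation by $s$ therefore turns it into a move from $\sigma$
to $\tau$.

Suppose now that there is no such $i$, and let $\sigma\in\bS_n^2(k)$. If
$(a,b)\in\sigma$ and $a>1$, the strand through $a-1$ must cross $(a,b)$,
so it is an arc $(a-1,b')$ with $b'<b$. Hence the left ends are
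$1,\ldots,k$ and their partners increase. By symmetry the right ends are
the last $k$ points. Thus, with $h:=n-k$,
$$\sigma=(1,1+h)(2,2+h)\cdots(k,n).$$
Since $\tau\prec\sigma$, some arc $e$ of $\sigma$ is not in $\tau$. Let
us show that $\tau\preceq\sigma-e$. We have only to consider an interval
$J$ containing $e$, and to exclude that $R_\tau(J)=m$, where
$m:=R_\sigma(J)=|J|-h$. For each arc $(p,q)$ of $\tau$ one has
$R_\sigma([p,q])\geq1$, so $q-p\geq h$. If $J$ contained $m$ arcs of
$\tau$, their left ends would therefore be the first $m$ points of $J$
and their right ends the last $m$ points. The differences $q-p$ would add
up to $mh$, so each would equal $h$. These arcs would then be the $m$
arcs of $\sigma$ in $J$, contrary to $e\notin\tau$.

By maximality $\tau=\sigma-e$. No arc of $\sigma$ is over $e$, and all
fixed points lie between the ends of $e$. So the codimension is 1 by
Lemma \ref{3.1}.
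\end{proof}

\begin{ex}
Take $n=4$, $\sigma=(1,2)(3,4)$ and $\tau=(1,2)$. For $i=2$ one gets
$\sigma^-=(1,3)(2,4)$ and $\tau^-=(1,3)$. This is the second case of the
proof, with $e=(2,4)$. Exchanging 2 and 3 turns the deletion of $(2,4)$
into the deletion of $(3,4)$.
\end{ex}

\subsection{}\label{3.4}
We can now finish.

\begin{proof}[Proof of Theorem \ref{1.3}(ii)--(iv)]
(ii) The set $\ov\B_\sigma$ is a union of orbits $\B_\tau$, and they
satisfy $\tau\preceq\sigma$ by Proposition \ref{2.1}. Conversely, any
$\tau\preceq\sigma$ is reached from $\sigma$ by repeatedly passing to an
element of the cover. Each step is a move by Proposition \ref{3.3}, so
$\B_\tau\subset\ov\B_\sigma$ by Lemma \ref{3.1}.

(iii) An element of $\C(\sigma)$ is given by a move of codimension 1, by
Proposition \ref{3.3}. By Lemma \ref{3.1} such moves are exactly the
moves without obstacles. By (ii) the dimension is strictly increasing
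with respect to $\prec$, so codimension 1 implies $\tau\in\C(\sigma)$.

(iv) Let $\tau\prec\sigma$ have fewer arcs than $\sigma$. We show that
$\tau\preceq\sigma-e$ for some arc $e$, by induction on the length of a
chain of moves $\sigma\to\rho\to\cdots\to\tau$. This is clear if the
first move is M0. Otherwise $\tau\preceq\rho-e'$ for some $e'\in\rho$,
and we need $e$ with $\rho-e'\preceq\sigma-e$. If $e'\in\sigma$, take
$e=e'$. If $e'$ is the new arc of M1 or M2, take the old arc. If $e'$ is
a new arc of M3 or M4, the interval spanned by the second new arc
contains one of the two old arcs; take for $e$ the remaining old arc.

Finally, for distinct arcs $e,e'$ of $\sigma$ one has
$\sigma-e\prec\sigma-e'$ exactly when every interval containing $e'$
contains $e$, that is, when $e'$ is over $e$. So the maximal patterns of
the form $\sigma-e$ are those with $e$ external.
\end{proof}

\section{Closures of square-zero orbital varieties}

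\subsection{}\label{4.1}
Let $\Or_k$ be the conjugacy class of square-zero matrices of rank $k$.
Its {\bf orbital varieties} are the irreducible components of
$\Or_k\cap\nil$. By Theorem \ref{1.3}(ii) they are the sets
$\ov\B_\sigma\cap\Or_k$ with $\sigma$ maximal in $\bS_n^2(k)$. These
$\sigma$ are the patterns with $\chi(\sigma)=0$. Indeed, such patterns
give the largest dimension, and any crossing can be undone by reversing a
move.

If $\chi(\sigma)=0$, every point between the ends of an arc is joined to
another such point. So $\sigma$ is recovered from its right ends
$j_1<\cdots<j_k$ by joining $j_1,j_2,\ldots$ in turn to the nearest
unused point on the left. Conversely, this rule never produces a
crossing, and it can be carried out exactly when $j_r\geq2r$ for all $r$.
This is the condition for $j_1,\ldots,j_k$ to form the second column of a
standard tableau $T$ with columns of lengths $n-k$ and $k$. Let $\bT_k$
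be the set of such tableaux, let $\sigma_T$ be the pattern given by the
rule, and put $\V_T:=\ov\B_{\sigma_T}\cap\Or_k$.

This is the labelling of N.~Spaltenstein \cite{Sp}: for a generic
$u\in\V_T$, the second column of $T$ lists the $j$ at which the rank of
the upper left $j\times j$ block of $u$ increases.

\subsection{}\label{4.2}
Let $T\langle j\rangle$ be the tableau obtained from $T$ by transferring
the entry $j$ from the second column to the first.

\begin{thm}
Let $T\in\bT_k$ have second column $j_1<\cdots<j_k$. Then
$$\ov\V_T=\V_T\sqcup\bigcup_l\ov\V_{T\langle j_l\rangle},$$
where $l$ runs over the indices such that $j_r-j_l\geq2(r-l)$ for all $r$
with $l<r\leq k$.
\end{thm}
\begin{proof}
By Theorem \ref{1.3}(ii) and (iv), $\ov\V_T\setminus\V_T$ is the union of
the $\ov\B_{\sigma_T-e}$ with $e$ external. Deleting an external arc from
$\sigma_T$ creates no crossing, so
$\sigma_T-e=\sigma_{T\langle j_l\rangle}$, where $j_l$ is the right end
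of $e$. The arc ending at $j_l$ is external exactly when all $j_r$ with
$r>l$ are joined to points on the right of $j_l$. If this is so for
$j_{l+1},\ldots,j_{r-1}$, then $j_r-j_l-1-2(r-l-1)$ unused points remain
between $j_l$ and $j_r$. Hence it is so for $j_r$ if and only if
$j_r-j_l\geq2(r-l)$.
\end{proof}

\section{Meanders and intersections in codimension 1}

\subsection{}\label{5.1}
Let $x\in\Or_k$ and put $Y:=\{g\in GL_n\mid g^{-1}xg\in\nil\}$. The
Springer fiber of $x$ is $\F_x=Y/\bB$. We recall the standard passage
between $\F_x$ and orbital varieties (cf.\ \cite{MP1}). The maps
$g\mapsto g\bB$ and $g\mapsto g^{-1}xg$ from $Y$ onto $\F_x$ and onto
$\Or_k\cap\nil$ are smooth. Their fibers are irreducible, being cosets of
$\bB$ and of the centralizer of $x$, each of which is open in a vector
space. So inverse images under both maps preserve irreducible components
and codimensions, as well as intersections.

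Put $\F_T:=\{g\bB\mid g^{-1}xg\in\V_T\}$. It has the same inverse image
in $Y$ as $\V_T$. Thus the $\F_T$ are the components of $\F_x$, and the
components of $\F_S\cap\F_T$ correspond to those of $\V_S\cap\V_T$ and
have the same codimensions.

\subsection{}\label{5.2}
For $S,T\in\bT_k$ the {\bf meander} $M_{S,T}$ consists of the arcs of
$\sigma_S$ drawn above the line and the arcs of $\sigma_T$ drawn below
it. These $2k$ arcs form closed paths, called {\bf loops}, and open
paths. The meander is {\bf even} if every path has an even number of
arcs. For a loop this is automatic.

\begin{thm}
For $S,T\in\bT_k$ one has $\codim_{\F_T}(\F_S\cap\F_T)=1$ if and only if
$M_{S,T}$ is even and has $k-1$ loops. Such an intersection is
irreducible.
\end{thm}
\begin{proof}
By \ref{5.1} we may work with $\V_S\cap\V_T$. We show that each of the
two conditions is equivalent to the following one: up to interchanging
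$S$ and $T$, the patterns $\sigma_S$ and $\sigma_T$ differ only in two
strands, which are
$$(a,b)(c)\ \text{ and }\ (a)(b,c),\qquad\text{or}\qquad
(a,b)(c,d)\ \text{ and }\ (a,d)(b,c),\eqno{(**)}$$
where $a<b<c<d$.

If the codimension is 1, then $S\neq T$ and the intersection contains an
orbit $\B_\tau$ with $\tau\in\bS_n^2(k)$ and $\chi(\tau)=1$. By Theorem
\ref{1.3}(iii), both $\sigma_S$ and $\sigma_T$ are obtained by undoing
the only crossing of $\tau$. There are two ways to do so, and they give
$(**)$.

Conversely, assume $(**)$ and let $\tau$ be the common result of M1 and
M2, or of M3 and M4. Then
$$R_\tau(J)=\min\{R_{\sigma_S}(J),R_{\sigma_T}(J)\}\quad\text{for all }J.$$
Indeed, the common arcs contribute equally to the two sides, and the
other arcs contribute $\max\{m-2,0\}$ to each, where $m$ is the number of
points of the move lying in $J$. By Theorem \ref{1.3}(ii) we get
$\V_S\cap\V_T=\ov\B_\tau\cap\Or_k$, which is irreducible. An obstacle of
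the move $\sigma_S\to\tau$ would cross the arc $(b,c)$ in $\sigma_T$.
So there is none, and the codimension is 1.

It remains to look at the meander. A common arc gives a loop of two arcs.
Under $(**)$ we thus have either $k-1$ such loops and an open path of two
arcs, or $k-2$ such loops and a loop of four arcs. Since there are $2k$
arcs in all, every even meander with $k-1$ loops has one of these two
forms. If $M_{S,T}$ has one of them, then $\sigma_S$ and $\sigma_T$
differ only on the three or four points of the exceptional path. On these
points they are distinct patterns without crossings, with one arc each or
two arcs each respectively. This is $(**)$.
\end{proof}

\bigskip
\centerline{INDEX OF NOTATION}
\medskip

\begin{tabular}{ll}
\ref{1.1}&$\nil,\ \X_n,\ \bB$\\
\ref{1.2}&$\bS_n^2,\ \bS_n^2(k),\ \chi(\sigma),\ \sigma-e,\ N_\sigma,\
\B_\sigma,\ R_\sigma(J),\ \preceq,\ \C(\sigma),\ \N(\sigma)$\\
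\ref{1.3}&M0--M4, obstacles\\
\ref{3.2}&$A_i,\ \sigma^+,\ \sigma^-$\\
\ref{4.1}&$\Or_k,\ \bT_k,\ \sigma_T,\ \V_T$\\
\ref{4.2}&$T\langle j\rangle$\\
\ref{5.1}&$\F_x,\ \F_T$\\
\ref{5.2}&$M_{S,T}$
\end{tabular}

\begin{thebibliography}{GMP}

\bibitem[Ba]{Ba} S.~Barannikov, {\em The framed Morse complex and its
invariants}, Adv. Soviet Math. 21 (1994), 93--115.

\bibitem[BP]{BP} M.~Bender and N.~Perrin, {\em Singularities of closures
of spherical $B$-conjugacy classes of nilpotent orbits}, arXiv:1412.5654.

\bibitem[BR]{BR} M.~Boos and M.~Reineke, {\em $B$-orbits of 2-nilpotent
matrices and generalizations}, arXiv:1004.1996.

\bibitem[GMP]{GMP} J.~Gandini, P.~M\"oseneder Frajria and P.~Papi,
{\em Nilpotent orbits of height 2 and involutions in the affine Weyl
group}, arXiv:1908.01337.

\bibitem[KZ]{KZ} A.~Knutson and P.~Zinn-Justin, {\em The Brauer loop
scheme and orbital varieties}, arXiv:1001.3335.

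\bibitem[L]{L} T.~Lam, {\em The uncrossing partial order on matchings is
Eulerian}, arXiv:1406.5671.

\bibitem[M1]{M00} A.~Melnikov, {\em $B$-orbits in solutions to the
equation $X^2=0$ in triangular matrices}, J. Algebra 223 (2000),
101--108.

\bibitem[M2]{M06} A.~Melnikov, {\em Description of $B$-orbit closures of
order 2 in upper-triangular matrices}, Transform. Groups 11 (2006),
217--247.

\bibitem[M3]{M07} A.~Melnikov, {\em $B$-orbits of nilpotent order 2 and
link patterns}, arXiv:math/0703371.

\bibitem[MP]{MP1} A.~Melnikov and N.~G.~J.~Pagnon, {\em On intersections
of orbital varieties and components of Springer fiber}, J. Algebra 298
(2006), 1--14.

\bibitem[R]{R} B.~Rothbach, {\em Borel orbits of $X^2=0$ in
$\mathfrak{gl}_n$}, Ph.D. thesis, University of California, Berkeley,
2009.

\bibitem[Sp]{Sp} N.~Spaltenstein, {\em The fixed point set of a unipotent
transformation on the flag manifold}, Indag. Math. 38 (1976), 452--456.

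\end{thebibliography}
\end{document}
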